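\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Cubic NLS in $L^p$-based Sobolev spaces]{A short proof of global well-posedness for the cubic nonlinear Schr\"odinger equation in $L^p$-based Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson, Soffer and Spencer proved that the defocusing cubic NLS on $\R$ is globally well-posed for data in $W^{2n+2,4n+2}$, for every $n\ge 0$. We give a short, self-contained proof, in which four derivatives in $L^p$ suffice for every $2\le p<\infty$. The data is cut into a small bounded piece and a piece of finite energy, and a single energy identity controls their interaction. The proof needs no expansion in Picard iterates, no Strichartz estimates and no integrability.
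\end{abstract}
\maketitle

\section{Introduction}
This note concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}=F(u):=|u|^2u,\qquad u(0,x)=u_0(x),\qquad u:\R\times\R\to\mathbb{C}.
\end{equation}
For $u_0\in H^1$, solutions are global because the mass $\int|u|^2$ and the energy $\int\frac12|u_x|^2+\frac14|u|^4$ are conserved. If $u_0$ and its derivatives lie only in $L^p$ with $p>2$, both quantities may be infinite.

Dodson, Soffer and Spencer \cite{DSS21} obtained global solutions in this setting. They subtract from $u$ a sum of Picard iterates, whose length grows with $p$, until the remainder has finite energy, and then bound the remainder by a modified energy. Schippa \cite{Sch22} lowered the regularity for certain exponents. Klaus \cite{Kla23}, again by subtracting Picard iterates, reached the modulation spaces $M^1_{p,1}$ for all $2\le p<\infty$. Recently Kotani, Wang, Xu and Zhang \cite{KWXZ26} and Klaus \cite{Kla26} removed the decay assumption altogether, using complete integrability and the spectral theory of the Dirac operator. Our purpose is to give a simpler proof of the main theorem of \cite{DSS21}.

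\begin{theorem}\label{main}
For every integer $n\ge0$, \eqref{nls} is globally well-posed for data in $W^{2n+2,4n+2}(\R)$. More precisely, the following statements hold.
\begin{enumerate}
\item[(i)] Let $2\le p<\infty$ and let $s\ge2$ be an integer. For each $u_0\in W^{s+2,p}$ there is exactly one solution $u\in C(\R;W^{s,p})$. For each $T>0$, the map $u_0\mapsto u$ is Lipschitz from bounded subsets of $W^{s+2,p}$ into $C([-T,T];W^{s,p})$.
\item[(ii)] The same is true with both $W^{s+2,p}$ and $W^{s,p}$ replaced by $H^2$.
\end{enumerate}
\end{theorem}

For $n\ge1$ take $s=2n$ and $p=4n+2$ in (i). The classical case $n=0$ is (ii).

\begin{definition}
We write $\|f\|_{W^{s,p}}=\sum_{j=0}^s\|\partial_x^jf\|_{L^p(\R)}$ and $H^s=W^{s,2}$. Solutions are understood in the sense of distributions. Implicit constants may depend on $s$ and $p$.
\end{definition}

\begin{remark}
Part (i) with $s=2$ applies to any $u_0\in C^4$ which, together with its first four derivatives, is $O(|x|^{-\alpha})$ for some $\alpha>0$.
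\end{remark}

Here is the method. Fix a time $T$. An $L^p$ function is square integrable on the set where its modulus exceeds $\epsilon$. This gives a splitting $u_0=w_0+v_0$, where $w_0$ has size $\epsilon$ in a space of smooth bounded functions and $v_0\in H^2$ may be large. If $\epsilon$ is small, the local theory alone solves \eqref{nls} with data $w_0$ on all of $[0,T]$. Since this solution $w$ is \emph{exact}, the equation for $v=u-w$ has no source term. The source term is what the Picard iterates of \cite{DSS21,Kla23} serve to place in $L^2$, so they are no longer needed. The energy of $v$ relative to $w$ obeys a linear differential inequality, and so the size of $v_0$ does not matter.

The ingredients have earlier sources. Splitting $L^p$ data by size goes back to Calder\'on's work on the Navier--Stokes equations \cite{Cal90}. Gallagher and Planchon \cite{GP03} treated a wave equation by evolving a small piece first and then estimating the energy of the rest. For NLS, splitting arguments based on Bourgain's method \cite{Bou98} appear in \cite{VV01} and in \cite{CHKP17}, the latter for $p$ close to $2$. The relative energy is that of Klaus and Kunstmann \cite{KK22}, who developed it from the computation in \cite{DSS21} and used it for periodic $w$. It is also used in \cite{KWXZ26}, over backgrounds constructed by spectral theory. Our contribution is the observation that for $p<\infty$ the background can be taken small, so that it needs no global theory of its own.

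\begin{remark}
We have not tried to minimize the number of derivatives, and \cite{Kla23,Kla26} allow rougher data. On the other hand, the argument extends to the nonlinearities $|u|^{2r}u$, for which the energy estimate of \cite{DSS21} does not close. See Remark~\ref{powers}.
\end{remark}

\section{Local result}
The free flow is unbounded on $L^p$ when $p\ne2$, so we work in Feichtinger's modulation spaces. Fix a real, even $\varphi\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\varphi(\xi-k)=1$. Put $D=-i\partial_x$, $P_k=\varphi(D-k)$ and $\langle k\rangle=1+|k|$. For $2\le p\le\infty$ and an integer $s\ge0$, let $M^s_p$ (usually written $M^s_{p,1}$) be the Banach space of tempered distributions with finite norm
\[
\|f\|_{M^s_p}=\sum_{k\in\mathbb Z}\langle k\rangle^s\|P_kf\|_{L^p}.
\]
We abbreviate $M=M^0_\infty$. Throughout this section, $Y$ is one of the spaces $M^s_p$ or the space $H^2$.

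\begin{theorem}\label{local}
Let $T>0$.
\begin{enumerate}
\item[(a)] For each $u_0\in Y$, \eqref{nls} has a unique maximal solution $u\in C([0,T^*);Y)$. If $T^*<\infty$, then $\|u(t)\|_Y$ is unbounded on $[0,T^*)$.
\item[(b)] If $\|u_0\|_Y$ is small enough, depending on $T$, then $T^*>T$ and $\|u(t)\|_Y\lesssim_T\|u_0\|_Y$ on $[0,T]$.
\item[(c)] If $0\le t\le T$ and $u,w\in C([0,t];Y)$ are solutions, then
\begin{align}
\|u(t)\|_Y&\le C_T\|u(0)\|_Y\exp\Big(C_T\sup_{[0,t]}\|u\|_M^2\Big),\label{growth}\\
\|u(t)-w(t)\|_Y&\le C_T\|u(0)-w(0)\|_Y\exp\Big(C_T\sup_{[0,t]}\big(\|u\|_Y^2+\|w\|_Y^2\big)\Big).\label{lip}
\end{align}
\end{enumerate}
\end{theorem}

The theorem and the next lemma are standard, see \cite{WZG06,BGOR07,BO09}. We include the proofs.

\begin{lemma}\label{spaces}
We have
\begin{equation}\label{embed}
\|f\|_{W^{s,p}}+\|f\|_{M^s_\infty}\lesssim\|f\|_{M^s_p}\lesssim\|(1+\partial_x)^{s+2}f\|_{L^p},\qquad \|f\|_M\lesssim\|f\|_{H^1}.
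\end{equation}
In particular $Y\subset M\subset L^\infty$. Moreover $\|\bar f\|_Y=\|f\|_Y$, the group $e^{it\partial_{xx}}$ is strongly continuous on $Y$, and
\begin{align}
\|fg\|_Y&\lesssim\|f\|_Y\|g\|_M+\|f\|_M\|g\|_Y,\label{product}\\
\|e^{it\partial_{xx}}f\|_Y&\lesssim(1+t^2)\|f\|_Y.\label{group}
\end{align}
\end{lemma}

\begin{proof}
If $m$ is smooth and supported in an interval of length $4$, two integrations by parts bound the kernel of $m(D)$ by $C\|m\|_{C^2}(1+x^2)^{-1}$. By Young's inequality,
\begin{equation}\label{mult}
\|m(D)f\|_{L^r}\lesssim\|m\|_{C^2}\|f\|_{L^q},\qquad 1\le q\le r\le\infty.
\end{equation}
Fix $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, so that $P_k=\psi(D-k)P_k$. The choices $m=(i\xi)^j\psi(\xi-k)$ and $m=(1+i\xi)^{-s-2}\varphi(\xi-k)$ give
\[
\|\partial_x^jP_kf\|_{L^r}\lesssim\langle k\rangle^j\|P_kf\|_{L^q},\qquad
\|P_kf\|_{L^p}\lesssim\langle k\rangle^{-s-2}\|(1+\partial_x)^{s+2}f\|_{L^p}.
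\]
Summing in $k$ proves the first part of \eqref{embed}. Also $\|f\|_M\lesssim\sum_k\|P_kf\|_{L^2}\lesssim\|f\|_{H^1}$ by Cauchy--Schwarz and Plancherel.

For $Y=H^2$ the group is unitary, and \eqref{product} follows from the Leibniz rule and the inequality $\|f_x\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|f_{xx}\|_{L^2}$.

Let $Y=M^s_p$. Conjugation preserves the norm because $P_k\bar f=\overline{P_{-k}f}$. In the sum $fg=\sum_{j,l}P_jf\,P_lg$, each term is annihilated by $P_k$ unless $|k-j-l|\le2$. Hence
\[
\|fg\|_Y\lesssim\sum_{j,l}\big(\langle j\rangle^s+\langle l\rangle^s\big)\|P_jf\,P_lg\|_{L^p}.
\]
Placing the factor that carries the weight in $L^p$ and the other in $L^\infty$ gives \eqref{product}.

Finally, $\xi^2=(\xi-k)^2+2k\xi-k^2$. So, up to a translation and a unimodular constant, $e^{it\partial_{xx}}P_kf$ equals $m(D)P_kf$ with $m=e^{-it(\xi-k)^2}\psi(\xi-k)$. Since $\|m\|_{C^2}\lesssim1+t^2$, we get \eqref{group}. By \eqref{mult}, each $e^{it\partial_{xx}}P_kf$ is continuous in $t$ with values in $L^p$, and dominated convergence in $k$ gives strong continuity.
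\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
For functions continuous in time with values in $Y$, \eqref{nls} is equivalent to
\begin{equation}\label{duhamel}
u(t)=e^{it\partial_{xx}}u_0-i\int_0^te^{i(t-\tau)\partial_{xx}}F(u(\tau))\,d\tau,
\end{equation}
as one sees by testing against free Schwartz solutions. Observe that
\begin{equation}\label{diff}
F(u)-F(w)=a\,(u-w)+b\,\overline{(u-w)},\qquad a=(u+w)\bar u,\quad b=w^2.
\end{equation}
By \eqref{product}, applied in $Y$ and in $M$,
\[
\|F(u)\|_Y\lesssim\|u\|_M^2\|u\|_Y,\qquad \|F(u)-F(w)\|_Y\lesssim\big(\|u\|_Y^2+\|w\|_Y^2\big)\|u-w\|_Y.
\]
With \eqref{group} and Gronwall's inequality, this proves (c) and hence uniqueness.

Let $A$ bound the norm of the group on $Y$ for $|t|\le T$, and let $R=\|u_0\|_Y$. By the same estimates there is $c(T)>0$ such that the right side of \eqref{duhamel} is a contraction of the ball of radius $2AR$ in $C([0,t_0];Y)$ whenever $t_0\le T$ and $t_0R^2\le c(T)$. Taking $t_0=T$ gives (b). Taking $T=1$ gives an existence time that is bounded below on bounded sets of data, and (a) follows.
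\end{proof}

\section{A global result}
In view of \eqref{growth}, it is enough to control the $M$ norm. Take $Y=M^s_p$ in case (i) of Theorem~\ref{main} and $Y=H^2$ in case (ii). By \eqref{embed}, the data lies in $Y$.

\begin{theorem}\label{bound}
Let $u_0$ have norm at most $R$ in $W^{s+2,p}$ in case (i), or in $H^2$ in case (ii). Let $u\in C([0,T^*);Y)$ be the maximal solution. Then for every $T>0$,
\[
\|u(t)\|_M\lesssim_{R,T}1\qquad\text{for all } t\in I:=[0,T]\cap[0,T^*).
\]
\end{theorem}

The proof rests on the following energy estimate, which is the only place where the sign of the nonlinearity matters.

\begin{lemma}\label{energy}
Let $w\in C^1(I;L^\infty)$ satisfy $|w|\le1$ and $|w_t|\le1$. If $v\in C(I;H^2)$ solves
\begin{equation}\label{veq}
iv_t+v_{xx}=F(w+v)-F(w),
\end{equation}
then $\|v(t)\|_{H^1}^2\lesssim e^{4t}\big(\|v(0)\|_{H^1}^2+\|v(0)\|_{H^1}^4\big)$ on $I$.
\end{lemma}

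\begin{proof}
Write $z\cdot\zeta=\operatorname{Re}(z\bar\zeta)$, so that $z\cdot iz=0$. Put $u=w+v$ and
\[
\rho=|u|^2-|w|^2=2\,w\cdot v+|v|^2.
\]
Then \eqref{veq} reads
\begin{equation}\label{veq2}
iv_t=-v_{xx}+\rho u+|w|^2v.
\end{equation}
Thus $v$ and $\rho$ belong to $C^1(I;L^2)$, and $\rho_t=2\,u\cdot v_t+2\,v\cdot w_t$. Define
\[
\mathcal E(t)=\int|v_x|^2+\tfrac12\rho^2+|w|^2|v|^2+|v|^2\,dx.
\]
Since $v\in C(I;H^2)\cap C^1(I;L^2)$, we may differentiate:
\[
\tfrac12\mathcal E'=\int v_t\cdot\big(-v_{xx}+\rho u+|w|^2v\big)+\int v_t\cdot v+\int\big(\rho v+|v|^2w\big)\cdot w_t.
\]
By \eqref{veq2}, the first integrand is $v_t\cdot iv_t=0$, and the second integral equals $-\int\rho\,(iw)\cdot v$. Therefore
\begin{equation}\label{identity}
\tfrac12\mathcal E'=\int\rho\,v\cdot(w_t-iw)+|v|^2\,w\cdot w_t\le\int2|\rho||v|+|v|^2\le\int\rho^2+2|v|^2\le2\mathcal E.
\end{equation}
So $\|v(t)\|_{H^1}^2\lesssim\mathcal E(t)\le e^{4t}\mathcal E(0)$. Finally, $|\rho|\le2|v|+|v|^2$ and $H^1\subset L^4$ give $\mathcal E(0)\lesssim\|v(0)\|_{H^1}^2+\|v(0)\|_{H^1}^4$.
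\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
In case (ii), apply Lemma~\ref{energy} with $w=0$ and use $H^1\subset M$.

In case (i), let $g=(1+\partial_x)^4u_0$. As $s\ge2$, we have $\|g\|_{L^p}\lesssim R$. For $\epsilon>0$, split $u_0=w_0+v_0$ with
\[
w_0=(1+\partial_x)^{-4}\big(g\,1_{\{|g|\le\epsilon\}}\big),\qquad v_0=(1+\partial_x)^{-4}\big(g\,1_{\{|g|>\epsilon\}}\big).
\]
By \eqref{embed} and Plancherel,
\begin{equation}\label{split}
\|w_0\|_{M^2_\infty}\lesssim\epsilon,\qquad \|v_0\|_{H^2}^2\lesssim\int_{|g|>\epsilon}|g|^2\lesssim\epsilon^{2-p}R^p.
\end{equation}
This is the only use of $p<\infty$.

For small $\epsilon$, Theorem~\ref{local}(b) gives a solution $w\in C([0,T];M^2_\infty)$ of \eqref{nls} with data $w_0$ and norm $\lesssim_T\epsilon$. Since $M^2_\infty\subset W^{2,\infty}$, the function $w_t=i(w_{xx}-F(w))$ lies in $C([0,T];L^\infty)$ and is small as well. Fix $\epsilon=\epsilon(T)$ so that $\|w\|_M$, $|w|$ and $|w_t|$ are at most $1$ on $[0,T]$.

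We claim that $v=u-w$ belongs to $C(I;H^2)$. Both $u$ and $w$ lie in $C(I;M^2_\infty)$, and by \eqref{diff},
\begin{equation}\label{linear}
v(t)=e^{it\partial_{xx}}v_0-i\int_0^te^{i(t-\tau)\partial_{xx}}(av+b\bar v)(\tau)\,d\tau,\qquad a,b\in C(I;M^2_\infty).
\end{equation}
Regard \eqref{linear} as a real-linear equation with given coefficients $a$ and $b$. Multiplication by an element of $M^2_\infty$ is bounded on both $H^2$ and $M$. Hence the Neumann series for \eqref{linear} converges in $H^2$, uniformly on compact subintervals of $I$, to a solution in $C(I;H^2)\subset C(I;M)$. By Gronwall's inequality, \eqref{linear} has only one solution in $C(I;M)$. This proves the claim.

Now Lemma~\ref{energy} applies to $v$. Together with \eqref{embed} and \eqref{split}, it gives
\[
\|u(t)\|_M\le\|w(t)\|_M+C\|v(t)\|_{H^1}\lesssim_{R,T}1,\qquad t\in I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
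By Theorem~\ref{bound} and \eqref{growth}, $\|u(t)\|_Y\lesssim_{R,T}1$ on $I$. So $T^*>T$ by Theorem~\ref{local}(a), and since $T$ is arbitrary, $T^*=\infty$. The same bound and \eqref{lip} show that $u_0\mapsto u\in C([0,T];Y)$ is Lipschitz on the ball of radius $R$. Negative times follow from the symmetry $u(t)\mapsto\bar u(-t)$. Because $W^{s+2,p}\subset M^s_p\subset W^{s,p}$, this proves existence and Lipschitz dependence as stated. Finally, $W^{s,p}$ (for $s\ge2$) and $H^2$ embed in $M$ by \eqref{embed}, so uniqueness follows from \eqref{lip} applied in $M$.
\end{proof}

\begin{remark}
The proof gives uniqueness in the larger class $C(\R;M)$. This class contains all finite sums of functions from $C(\R;H^1)$ and $C(\R;W^{2,q})$, $2\le q\le\infty$. The global solutions of \cite{DSS21} are of that form, so they coincide with ours.
\end{remark}

\begin{remark}\label{powers}
Theorem~\ref{main} also holds for $F(u)=|u|^{2r}u$ with any integer $r\ge1$. In Theorem~\ref{local} the squares of norms become powers $2r$, and in \eqref{diff} the coefficients $a,b$ become other polynomials in $u,\bar u,w,\bar w$. Only Lemma~\ref{energy} needs a new line of proof, for which we follow \cite{KK22}. Regard $F$ as the gradient of the convex function $\Phi(z)=|z|^{2r+2}/(2r+2)$ on $\R^2$, and put
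\[
B=\Phi(w+v)-\Phi(w)-F(w)\cdot v\ge0,\qquad \mathcal E=\int|v_x|^2+2B+|v|^2.
\]
Since $|w|\le1$, we have $B\lesssim|v|^2+|v|^{2r+2}$, and $B\gtrsim|v|^{2r+2}$ where $|v|$ is large. With $G=F(w+v)-F(w)$, the computation leading to \eqref{identity} and Taylor's formula give
\[
\tfrac12\mathcal E'=\int\big(G-F'(w)v\big)\cdot w_t-(iG)\cdot v\lesssim\int|v|^2+|v|^{2r+2}\lesssim\mathcal E.
\]
Thus $\|v(t)\|_{H^1}$ is again bounded in terms of $T$ and $\|v(0)\|_{H^1}$, which is all that Theorem~\ref{bound} requires.
\end{remark}

\end{document}
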